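# A short proof of the Selberg–Delange expansion under a short interval hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** La Bretèche and Tenenbaum obtained a sharp asymptotic expansion for the summatory function of a multiplicative function whose prime values have mean $\varrho\in\mathbb C$ in short intervals. We give a short, self-contained proof, in which $\{s/(s-1)\}^\varrho$ takes the place of $\zeta(s)^\varrho$. It needs neither the classical Selberg–Delange theorem, nor the prime number theorem, nor any estimate for friable integers. The hypotheses are weakened, and the exponent of $\log\log x$ in the remainder is reduced to $0$ or $1$.

**Keywords:** multiplicative functions, Selberg–Delange method, convolution of measures.

**2020 Mathematics Subject Classification:** 11N37.

## 1. Introduction and statement of results

The method developed by Selberg [10] and Delange [3], [4] evaluates
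$$M(x;f):=\sum_{n\le x}f(n)$$
when the Dirichlet series $F(s)$ of $f$ is close to a complex power $\zeta(s)^\varrho$. In the classical theory [11; ch. II.5], closeness means that $F(s)\zeta(s)^{-\varrho}$ extends analytically beyond the line $\Re s=1$, or that a number of its derivatives converge absolutely there.

For multiplicative $f$, one may instead start from the mean value of $f$ on the primes. Granville and Koukoulopoulos [8] assume $|f|\le\tau_r$, where $\tau_r$ has Dirichlet series $\zeta(s)^r$, and
$$\sum_{p\le x}f(p)\log p=\varrho x+O\big(x/(\log x)^A\big).$$
They obtain an expansion with remainder $\ll x(\log x)^{r-A-1}$, up to a factor $\log_2x:=\log\log x$ when $A$ is an integer. A real-variable treatment of the related logarithmic means is given in [9].

La Bretèche and Tenenbaum [1] showed that, in this remainder, $r$ may be replaced by $\max(0,\Re\varrho)$ if the mean value persists in short intervals, in the form
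$$\sum_{x<p\le x+z}f(p)\log p=\varrho z+O\Big(\frac{z}{(\log x)^A}\Big).\tag{1·1}$$
They also assume
$$\sum_{p\le x}\frac{|f(p)|}{p}\le r\log_2x+O(1)\qquad(x\ge3).\tag{1·2}$$
Throughout, $p$ is a prime, $A>0$, $r>0$, $\varrho\in\mathbb C$, and we put $\beta:=\Re\varrho$ and $J:=\lceil A-1\rceil$. Their main result reads as follows.

**Theorem A** ([1; th. 1.1]). *Let $B>0$ and $0<\alpha<1$. Let $f$ be multiplicative, with $|f(p^\nu)|\le B^\nu$ and $f(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$. Assume (1·2), and assume (1·1) for $x\ge2$, $x^{1-\alpha}\le z\le x$. Then there are constants $\lambda_j(f)$ such that, with $\vartheta=B+|\varrho|+1$,*
$$M(x;f)=x\sum_{0\le j\le J}\lambda_j(f)(\log x)^{\varrho-j-1}+O\bigg(\frac{x(\log_2x)^{\vartheta}}{(\log x)^{A+1-\max(0,\beta)}}\bigg)\qquad(x\ge3).\tag{1·3}$$

The proof in [1], the only one we know of, starts from $f=\tau_\varrho*g$. It bounds the sum of $g(n)$ over integers with $k$ prime factors, uniformly for $k\ll\log_2x$. To do so, it separates the friable part of $n$, distributes the other prime factors among short intervals, and discards several exceptional sets. The return to $f$ uses the Selberg–Delange theorem for $\tau_\varrho$ and a second dissection into short intervals.

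Our aim is to give a simpler proof. It yields the following stronger statement.

**Theorem 1.1.** *Let $D>r+|\varrho|$ and $0<\sigma<1$. Let $f$ be a multiplicative function satisfying (1·2) and*
$$\sum_p\bigg\{\frac{|f(p)|^2}{p^{2\sigma}}+\sum_{\nu\ge2}\frac{|f(p^\nu)|}{p^{\nu\sigma}}\bigg\}<\infty.\tag{1·4}$$
*Assume (1·1) for large $x$ and $x/(\log x)^D\le z\le x$. Then (1·3) holds with*
$$\vartheta=\begin{cases}1&\text{if }\beta=0,\text{ or if }\beta>0\text{ and }A\in\mathbb Z,\\0&\text{otherwise.}\end{cases}$$
*The coefficients are given by*
$$\lambda_j(f)=\frac{\Phi^{(j)}(0+)}{j!\,\Gamma(\varrho-j)},\qquad\text{where}\quad\Phi(s):=\frac{s^\varrho F(s+1)}{s+1}.\tag{1·5}$$

Theorem A follows at once. Indeed, $f(n)\ll n^{1/8}$ implies (1·4) with $\sigma=3/4$, and $x^{1-\alpha}\le x/(\log x)^D$ for large $x$. We show in Section 3 that the factor $\log_2x$ cannot be omitted in general.

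The proof rests on two observations.

(a) The function $\{s/(s-1)\}^\varrho-1$ is the Mellin transform of an explicit smooth density. If it is used as the model in place of $\zeta(s)^\varrho$, then $M(x;f)$ is given by a single convolution integral, which Taylor's formula evaluates.

(b) The discrepancy between the values $f(p)$ and the model is the sum of its local averages, which are small in absolute value, and of a remainder whose partial sums are very small. The two parts can be exponentiated separately, and crude estimates suffice for each.

The tools come largely from the theory of Beurling numbers. Convolution exponentials, the measure $\ell$ below, and the estimation of an exponential through convolution powers are found in Diamond's work [5]; see also [7]. Decompositions of the prime measure appear in his proof [6] of a criterion for density. Debruyne and Vindas [2] reproved that criterion by exponentiating in a Wiener algebra, and our Lemma 2.2 is a standard weighted inequality of the same kind. Grouping primes in short intervals is the starting point of [1; §3]. Condition (1·4), our treatment of prime powers, and the device of summing first over the largest factor all occur in [1; §4]. Lemma 2.3 is the classical expansion of a confluent hypergeometric function. We prove everything needed, apart from Hankel's formula and the basic properties of Mellin transforms.

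## 2. Proof of Theorem 1.1

### 2·1. Preparation

Implied constants may depend on the parameters and constants in the hypotheses.

We work with complex measures $\mu$ on $[1,\infty[$ whose Mellin transform $\widehat\mu(s):=\int t^{-s}\,d\mu(t)$ converges absolutely for $s>1$. We write $M(x;\mu):=\mu([1,x])$, let $|\mu|$ denote the total variation measure, and identify an arithmetic function $f$ with $\sum_nf(n)\delta_n$, where $\delta_n$ is the unit mass at $n$. Multiplicative convolution and the associated exponential are defined by
$$M(x;\mu*\eta):=\int_{[1,x]}M(x/t;\mu)\,d\eta(t),\qquad\exp\mu:=\delta_1+\sum_{k\ge1}\frac{\mu^{*k}}{k!}.$$
Their transforms are $\widehat\mu\,\widehat\eta$ and $e^{\widehat\mu}$. A measure is determined by the values of its transform for large $s$.

We first remove the higher prime powers. Define a multiplicative function $h$ by
$$\sum_{\nu\ge0}h(p^\nu)\xi^\nu=e^{-f(p)\xi}\sum_{\nu\ge0}f(p^\nu)\xi^\nu,$$
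so that $h(p)=0$. With $y_p:=|f(p)|/p^\sigma$ and $\varepsilon_p:=\sum_{\nu\ge2}|f(p^\nu)|/p^{\nu\sigma}$, we have
$$\sum_{\nu\ge2}\frac{|h(p^\nu)|}{p^{\nu\sigma}}\le e^{y_p}(1+y_p+\varepsilon_p)-1-2y_p\ll y_p^2+\varepsilon_p.$$
By (1·4), the series $\sum|h(n)|/n^\sigma$ converges, whence
$$M(x;|h|)\ll x^\sigma.\tag{2·1}$$

Next, let $\ell$ be the measure with density $(1-1/t)/\log t$. It satisfies
$$\widehat\ell(s)=\int_0^\infty\frac{e^{-(s-1)u}-e^{-su}}{u}\,du=\log\frac{s}{s-1},\qquad\int_1^x\frac{d\ell(t)}t=\log\log ex+O(1).$$
Put
$$c:=\sum_pf(p)\delta_p-\varrho\,\ell,\qquad g:=h*\exp c.$$
The Euler product of $F$ then becomes
$$F(s)=\Big(\frac{s}{s-1}\Big)^\varrho\,\widehat g(s)\qquad(s>1).\tag{2·2}$$

### 2·2. Main estimates

Write
$$\|\mu\|:=\sup_{x\ge1}\frac{(\log ex)^{A+1}}{x}\,|M(x;\mu)|,$$
and let $\|\mu\|^+$ be the same quantity formed with $|\mu|$. The object of this subsection is to prove
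$$\|g\|<\infty.\tag{2·3}$$

**Lemma 2.1.** *Let $N>0$ and $\varepsilon>0$. Suppose that $M(x;a)\ll x/(\log ex)^N$ for $x\ge1$, and put $S(x):=\int_{[1,x]}d|a|(t)/t$. Then*
$$M(x;\exp a)\ll\frac{x\,e^{(1+\varepsilon)S(x)}}{(\log ex)^N}\qquad(x\ge1).$$

*Proof.* By hypothesis, $a(I)\ll y/(\log ey)^N$ for every interval $I\subset[1,y]$.

For $k\ge1$, the quantity $M(x;a^{*k})$ is the mass given by $a^{\otimes k}$ to the set $t_1\cdots t_k\le x$. Divide this set into $k$ parts, according to the least index $q$ for which $t_q$ is maximal. Fix the other variables, and let $d$ be their product. Then $t_q$ runs through an interval $I\subset[1,x/d]$. If $I$ is not empty, then $d\le(x/d)^{k-1}$, that is, $x/d\ge x^{1/k}$. Therefore
$$a(I)\ll\frac{k^Nx}{d\,(\log ex)^N}.$$
Integrating over the other variables and summing over $q$, we get, uniformly in $k$,
$$\frac{M(x;a^{*k})}{k!}\ll\frac{x}{(\log ex)^N}\cdot\frac{k^NS(x)^{k-1}}{(k-1)!}.$$
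Since $k^N\ll(1+\varepsilon)^{k-1}$, the result follows on summing over $k$. ∎

**Lemma 2.2.** *There is a constant $C=C(A)$ such that $\|\mu*\eta\|\le C\|\mu\|\,\|\eta\|^+$ whenever both norms on the right are finite.*

*Proof.* Let $n:=\lfloor\log ex\rfloor$, and cover $[1,x]$ by the intervals $[e^{j-1},e^j[$ with $1\le j\le n$. The integral of $d|\eta|(t)/t$ over the $j$th interval is $\ll\|\eta\|^+/j^{A+1}$. For $t\le x$ in this interval, we have $\log(ex/t)\gg n+1-j$. Since $A>0$, it follows that
$$M(x;\mu*\eta)\ll\sum_{1\le j\le n}\frac{x\,\|\mu\|\,\|\eta\|^+}{j^{A+1}(n+1-j)^{A+1}}\ll\frac{x\,\|\mu\|\,\|\eta\|^+}{n^{A+1}}.\qquad∎$$

*Proof of (2·3).* Put $w(x):=x/(\log x)^D$, choose a large constant $x_0$, and define $x_{k+1}:=x_k+w(x_k)$. Consider
$$E(x):=\int_{[1,x]}\log t\,dc(t)=\sum_{p\le x}f(p)\log p-\varrho(x-1-\log x).$$
For $x_k\le t\le x_{k+1}$, we have $w(t)\le x_{k+2}-t\le3w(x_k)\le t$. Thus (1·1) applies to $]t,x_{k+2}]$ and gives
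$$E(x_{k+2})-E(t)\ll w(x_k)/(\log x_k)^A.$$
By subtraction, the same bound holds for $E(t)-E(x_k)$. Partial summation now yields
$$c\big(]x_k,t]\big)\ll\frac{w(x_k)}{(\log x_k)^{A+1}}\qquad(x_k\le t\le x_{k+1}).\tag{2·4}$$

Let $b$ be the measure obtained by spreading the mass $c(]x_k,x_{k+1}])$ uniformly over $]x_k,x_{k+1}]$, for each $k\ge0$. By (2·4), its density is $\ll1/(\log et)^{A+1}$. Hence
$$\|b\|^+<\infty,\qquad\int_1^\infty\frac{d|b|(t)}t<\infty.$$
The measure $a:=c-b$ gives mass zero to each interval $]x_k,x_{k+1}]$. So (2·4) and (1·2) provide, respectively,
$$M(x;a)\ll\frac{x}{(\log ex)^{A+1+D}},\qquad\int_{[1,x]}\frac{d|a|(t)}t\le(r+|\varrho|)\log\log ex+O(1).$$
Apply Lemma 2.1 with $N=A+1+D$ and $1+\varepsilon=D/(r+|\varrho|)$. It gives $\|\exp a\|<\infty$.

Finally, $g=\sum_{k\ge0}(\exp a)*h*b^{*k}/k!$, and $\|h\|^+<\infty$ by (2·1). Repeated use of Lemma 2.2 shows that
$$\|g\|\le C\,\|\exp a\|\,\|h\|^+\,e^{C\|b\|^+}<\infty.\qquad∎$$

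### 2·3. Completion of the argument

Introduce the entire function
$$K(u):=\sum_{n\ge1}\binom{\varrho}{n}\frac{u^{n-1}}{(n-1)!}.$$
Termwise integration gives, for $s>2$,
$$1+\int_1^\infty\frac{K(\log t)}{t^s}\,dt=\sum_{n\ge0}\binom\varrho n\frac1{(s-1)^n}=\Big(\frac s{s-1}\Big)^\varrho.$$
Thus (2·2) means that $f$ is the convolution of $g$ with $\delta_1+K(\log t)\,dt$. Setting $L:=\log x$ and $m(v):=e^{-v}M(e^v;g)$, we obtain the exact formula
$$\frac{M(x;f)}x=m(L)+\int_0^Lm(v)K(L-v)\,dv.\tag{2·5}$$
By (2·3), we have $m(v)\ll(1+v)^{-A-1}$.

**Lemma 2.3.** *For $u\ge1$,*
$$K(u)=\sum_{0\le q\le J}\binom\varrho q\frac{u^{\varrho-q-1}}{\Gamma(\varrho-q)}+O\big(u^{\beta-J-2}\big).$$
*In particular, $K(u)\ll(1+u)^{\beta-1}$ for $u\ge0$.*

*Proof.* We may assume $u\ge3$. Termwise integration shows that
$$K(u)=\frac1{2\pi i}\oint_{|s|=2}(1+1/s)^\varrho\,e^{us}\,ds,$$
and the integrand is holomorphic outside $[-1,0]$. Shrink the contour to the circle $|s+1|=\frac12$, the two edges of the segment $[-\frac12,-1/u]$, and the circle $|s|=1/u$. The first circle contributes $O(e^{-u/2})$. On the rest of the contour,
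$$(1+1/s)^\varrho=s^{-\varrho}(1+s)^\varrho=\sum_{0\le q\le J}\binom\varrho q s^{q-\varrho}+O\big(|s|^{J+1-\beta}\big).$$
The change of variable $s\mapsto s/u$ shows that the error term contributes $O(u^{\beta-J-2})$. In the main terms, extend both edges to $-\infty$, at a cost $O(e^{-u/2})$, and apply Hankel's formula
$$\frac1{2\pi i}\int s^{-z}e^{us}\,ds=\frac{u^{z-1}}{\Gamma(z)}\qquad(z\in\mathbb C).\qquad∎$$

It remains to evaluate (2·5). We may assume $L\ge2$. The term $m(L)$ and the range $L/2<v\le L$ together contribute
$$\ll L^{-A-1}\int_0^L(1+u)^{\beta-1}\,du.\tag{2·6}$$

For $0\le v\le L/2$, Lemma 2.3 and Taylor's formula give
$$K(L-v)=\sum_{0\le j\le J}P_j(v)\frac{L^{\varrho-j-1}}{\Gamma(\varrho-j)}+O\big((1+v)^{J+1}L^{\beta-J-2}\big),$$
where
$$P_j(v):=\sum_{q+n=j}\binom\varrho q\frac{(-v)^n}{n!}.$$
Define
$$\lambda_j(f):=\frac1{\Gamma(\varrho-j)}\int_0^\infty m(v)P_j(v)\,dv\qquad(0\le j\le J).$$
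Since $J<A$, these integrals converge absolutely, and their tails beyond $L/2$ are $\ll L^{j-A}$. The range $0\le v\le L/2$ in (2·5) therefore contributes
$$\sum_{0\le j\le J}\lambda_j(f)L^{\varrho-j-1}+O\bigg(L^{\beta-A-1}+L^{\beta-J-2}\int_0^L(1+v)^{J-A}\,dv\bigg).\tag{2·7}$$

The bound (2·6) is $\ll L^{\max(0,\beta)-A-1}$, with an extra factor $\log L$ if $\beta=0$. The remainder in (2·7) is $\ll L^{\beta-A-1}$, with an extra factor $\log L$ if $A=J+1$. When $\beta<0$, this last factor is absorbed, since $L^\beta\log L\ll1$. This proves (1·3) with the stated value of $\vartheta$.

To identify the coefficients, note that (2·2) gives, for $s>0$,
$$\Phi(s)=(1+s)^\varrho\,\frac{\widehat g(s+1)}{s+1}=\int_0^\infty m(v)(1+s)^\varrho e^{-sv}\,dv.$$
Now $P_j(v)$ is the coefficient of $s^j$ in $(1+s)^\varrho e^{-sv}$. Differentiating $j\le J$ times under the integral and letting $s\to0+$, we get (1·5) by dominated convergence. The proof of Theorem 1.1 is complete. ∎

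*Remark.* In [1], the coefficients are also described through the series
$$\sum_{n\ge1}\frac{(f*\tau_{-\varrho})(n)(\log n)^j}{n}\qquad(0\le j\le J).$$
Their convergence under the hypotheses of Theorem A is easily recovered. By the prime number theorem with its classical remainder, $f*\tau_{-\varrho}$ satisfies the hypotheses of Theorem 1.1 with mean value $0$. All its coefficients (1·5) vanish, so its summatory function is $\ll x(\log_2x)/(\log x)^{A+1}$, and partial summation applies.

## 3. Limitations

The examples of [1; §5] show that $\max(0,\beta)$ cannot be replaced by $\beta$ in (1·3), and that some information on short intervals is necessary. We add an example in which the factor $\log_2x$ of Theorem 1.1 is needed.

Let $f$ be multiplicative and supported on squarefree integers, with $f(p):=2+1/\log p$. By the prime number theorem with its classical remainder, Theorem 1.1 applies with $A=1$ and $r=\varrho=2$. It gives
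$$M(x;f)=\lambda_0(f)\,x\log x+O(x\log_2x).\tag{3·1}$$
As $s\to0+$, we have
$$-\frac{F'}{F}(1+s)=\sum_p\frac{2\log p+1}{p^{1+s}}+O(1)=\frac2s+\log\frac1s+O(1),$$
so that $\Phi'(s)/\Phi(s)=\log s+O(1)$. Consequently $\lambda_0(f)=\Phi(0+)>0$, and
$$\Phi(s)-\lambda_0(f)\sim\lambda_0(f)\,s\log s.$$
If the remainder in (3·1) were $o(x\log_2x)$, we would instead have
$$\Phi(s)=s^2\int_0^\infty e^{-(1+s)u}M(e^u;f)\,du=\lambda_0(f)+o\big(s\log(1/s)\big),$$
a contradiction.

The second theorem of [1], a variant of the result of [8] without short intervals, is not treated here. The example above shows that, as stated in the October 2020 text, its remainder must also allow a factor $\log_2x$ when $A$ is an integer.
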